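\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fe{\mathfrak e}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fs{\mathfrak s}
\newcommand\ha{\widetilde{\mathfrak a}}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\F{\mathbb F}
\newcommand\cC{\mathcal C}

\begin{document}
\title[A quantitative Symmetric Space Theorem]{A sharp quantitative Symmetric Space Theorem and central charges of cosets}
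\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Symmetric Space Theorem, a subalgebra $\fk\subset so(V)$ has coset central charge $\delta=0$ at level one exactly when it is the isotropy algebra of a symmetric space of compact type. We extend the theorem to every value of $\delta$. The least codimension $D$ of $\fk$ in the isotropy algebra of a symmetric space, with a flat direction counted as one, satisfies $\delta\le D\le\frac{1800}{49}\delta^2$ and $D\le(\frac92+o(1))\delta^2$. All three constants are optimal. We deduce that affine cosets of bounded central charge at positive integer levels fall, up to equivalence, into finitely many families. We also prove that the set $\cC$ of all their central charges is closed and well-ordered of type $\omega^\omega$, and that its set of accumulation points is $\cC+1$.
\end{abstract}
\maketitle

\section{Introduction}
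This paper studies embeddings of affine vertex algebras which fail to be conformal by a bounded amount. It contains three results:
\begin{enumerate}
\item an extension of the Symmetric Space Theorem to all values of the coset central charge, in the form of a two-sided inequality with optimal constants;
\item a finiteness theorem for cosets of bounded central charge;
\item the determination of the accumulation points and the order type of the set of all coset central charges.
\end{enumerate}

Let $\fh\subset\fg$ be compact Lie algebras, and fix positive integer levels for $\fg$. The difference of the two Sugawara vectors is a Virasoro vector \cite{GKO}. Its central charge $c(\fg/\fh)$ vanishes precisely when the embedding is conformal, and these embeddings are known from \cite{SW}, \cite{BB}, \cite{AGO}. For a proper subalgebra $\fk\subset so(V)$ the answer is the Symmetric Space Theorem of Goddard, Nahm and Olive \cite{GNO}: the level must be one, and $V$ must be the isotropy representation of a symmetric space. Other proofs are due to Daboul \cite{Dab} and to Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e \cite[Theorem 3.1]{AKMPP3}, who use Kostant's pairs of Lie type. The latter authors treat non-integrable levels in \cite{AKMPP1}, \cite{AKMPP2}.

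All these results concern the value $c(\fg/\fh)=0$. The work closest to ours is that of Bowcock and Goddard \cite{BG1}, who listed the cases with $c(\fg/\fh)<1$. We are not aware of an earlier structure theorem under an arbitrary bound on the central charge.

Let $\delta$ be the coset central charge of $\fk\subset so(V)$ at level one. Let $D$ be the least codimension of $\fk$ in the isotropy algebra of a symmetric space with tangent space $V$, where one flat direction is allowed and adds one to the count (Definition \ref{defD}). The Symmetric Space Theorem says that $\delta=0$ if and only if $D=0$. In Section \ref{QSST} we prove that
$$\delta\le D\le \frac{1800}{49}\,\delta^2,\qquad\text{and}\qquad D\le\Big(\frac92+o(1)\Big)\delta^2\quad\text{as }\delta\to\infty .$$
The bounds do not depend on $\dim V$, and none of the constants can be improved. Higher levels reduce to level one. The proof enlarges $\fk$ in steps, each of which raises the central charge by at least a fixed multiple of the square root of the dimension it adds. It uses the Symmetric Space Theorem itself and the standard lists of small representations. The list of \cite{AVE} was applied to conformal embeddings in \cite{AKMPP2}.

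In Section \ref{BCC} we pass to arbitrary pairs $\fh\subset\fg$. We show that each of them has the same coset Virasoro vector as a pair whose dimension is bounded in terms of $c(\fg/\fh)$ alone.

Section \ref{SCC} deals with the set $\cC$ of all the numbers $c(\fg/\fh)$. Its part below $1$ is the discrete series \cite{FQS}, \cite{GKO}. Above $1$, surveys of examples have found accumulation from below \cite{AR}, and no examples arbitrarily close to $1$ \cite{KPV}. We prove that $\cC$ is closed, that it never accumulates from above, and that its accumulation points are exactly the numbers $c+1$ with $c\in\cC$.

\section{Cosets and central charges}
All Lie algebras are real and compact, and $sp(m)$ has rank $m$. Affine vertex algebras are those of the complexifications.

Write $\fg=\fg_0\times\fg_1\times\dots\times\fg_s$, with $\fg_0$ abelian and the other factors simple. A \emph{level} on $\fg$ is a negative definite invariant form $B$ which on each $\fg_j$, $j>0$, is a positive integer multiple $k_j$ of the normalized invariant form. Dynkin indices are integers, so a level restricts to a level on any subalgebra. Subalgebras always carry the restricted level. The Sugawara vector $\omega_\fg$ of the corresponding simple affine vertex algebra has central charge
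\begin{equation}\label{cc}
c(\fg)=\dim\fg_0+\sum_{j>0}\frac{k_j\dim\fg_j}{k_j+h_j^\vee}.
\end{equation}
For $\fh\subset\fg$ put $c(\fg/\fh)=c(\fg)-c(\fh)$. The vector $\omega_\fg-\omega_\fh$ defines a unitary representation of the Virasoro algebra with this central charge \cite{GKO}. Hence, by \cite{FQS},
\begin{equation}\label{gap}
c(\fg/\fh)=0\quad\text{or}\quad c(\fg/\fh)\ge\tfrac12 .
\end{equation}
In the first case $\omega_\fg=\omega_\fh$, and $\fh$ is called \emph{conformal} in $\fg$.

\subsection{Two estimates}
Define an operator $A_\fg$ on $\fg$ by $2B(A_\fg x,y)=\kappa_\fg(x,y)$, where $\kappa_\fg$ is the Killing form. It equals $0$ on $\fg_0$ and $h_j^\vee/k_j$ on $\fg_j$, so $c(\fg)=tr\,(1+A_\fg)^{-1}$. For $x\in\fh$ the operator $ad\,x$ is skew-symmetric and preserves $\fh$, so $|\kappa_\fh(x,x)|\le|\kappa_\fg(x,x)|$. Writing $\lambda_i$ for the $i$-th largest eigenvalue, the min-max principle gives
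\begin{equation}\label{minmax}
0\le\lambda_i(A_\fh)\le\lambda_i(A_\fg),\qquad 1\le i\le\dim\fh .
\end{equation}
Since $\dim\fg-c(\fg)=\sum_i\lambda_i/(1+\lambda_i)$, it follows that
\begin{equation}\label{upper}
c(\fg/\fh)\le\dim\fg/\fh .
\end{equation}
The next lemma bounds $c(\fg/\fh)$ from below.

\begin{lemma}\label{level}
Suppose that $A_\fg$ is a scalar $h$ at the level $B$, and that all eigenvalues of $A_\fh$ are at most $g$, where $g\ge0$. Put $d=\dim\fg/\fh$, and let $e_k$ be the value of $c(\fg/\fh)$ at the level $kB$. Then $e_1\le e_2\le\cdots$, and
\begin{equation}\label{lower}
e_k\ge\frac{k(k-1)\,d}{(k+h)(k+g)},\qquad d\ge(h-g)\,\frac{\dim\fg}{1+h}.
\end{equation}
\end{lemma}
\begin{proof}
Let $g_i\in[0,h]$ be the eigenvalues of $A_\fh$, with multiplicities. Then
$$e_k=\frac{k\dim\fg}{k+h}-\sum_i\frac k{k+g_i}=\frac k{k+h}\,(d-S_k),\qquad S_k=\sum_i\frac{h-g_i}{k+g_i}.$$
We have $S_1\le d$ because $e_1\ge0$, and $S_k$ does not increase with $k$. This gives the monotonicity. Moreover $S_k\le\frac{1+g}{k+g}S_1\le\frac{1+g}{k+g}d$, which is the first inequality. The second follows from $\dim\fh/(1+g)\le c(\fh)\le c(\fg)=\dim\fg/(1+h)$.
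\end{proof}

\subsection{Symmetric spaces}\label{symm}
Let $V$ be a Euclidean space. Level $k$ on $so(V)$ means the form $\frac k2\,tr_V(xy)$, and the level is one unless we say otherwise. For $\fk\subset so(V)$ put
$$\delta(\fk,V)=\tfrac12\dim V-c(\fk).$$
If $\dim V\ge2$, let $\delta_k(\fk,V)$ be the value of $c(so(V)/\fk)$ at level $k$. Then $\delta_1=\delta$.

We call $(\fk,V)$ \emph{symmetric} if it is the isotropy representation of a Riemannian symmetric space of compact type. The case $V=0$ is included.

\begin{thma}[Symmetric Space Theorem, \cite{GNO}, \cite{AKMPP3}]
Let $\fk\subsetneq so(V)$ and let $k$ be a positive integer. Then $\delta_k(\fk,V)=0$ if and only if $k=1$ and $(\fk,V)$ is symmetric.
\end{thma}

The theorem is usually stated for Lie algebras of closed subgroups, which makes no difference. Indeed, adjoining to $\fk$ a new element that commutes with it raises $c(\fk)$ by one. So a conformal subalgebra contains its centralizer, and therefore belongs to a closed subgroup.

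The Grassmannians will be used repeatedly. For $\F=\R,\C,\HH$ respectively, consider the algebras
\begin{equation}\label{grass}
so(m)\times so(q),\qquad su(m)\times u(q),\qquad sp(m)\times sp(q)
\end{equation}
acting on the space $\F^{m\times q}$ of matrices, with $m\ge3$ in the first two cases. They are symmetric. The second factor, which we denote by $\fb$, is the centralizer of the first. The level of the first factor is $q$ times its level in $so(\F^m)$, and the level of $\fb$ is $m$ times its level in $so(\F^q)$. For the level induced from $so(\F^q)$, the operator $A_{[\fb,\fb]}$ is the scalar $q-2$, $q$, $q+1$ respectively.

\subsection{Small representations}
Let $\fa$ be simple, with dual Coxeter number $h^\vee$. Let $M$ be a nontrivial irreducible complex $\fa$-module of dimension $N$. According as $M$ is orthogonal, not self-dual, or symplectic, the associated irreducible real module $E=\F^m$ is $\R^N$, $\C^N$ or $\HH^{N/2}$. Then $\fa$ lies in $\ha=so(m)$, $su(m)$ or $sp(m)$. Inside $so(E)$ we have, respectively,
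\begin{equation}\label{cone}
c(\ha)=\frac N2,\qquad c(\ha)=N-1,\qquad c(\ha)=N-3+\frac{12}{N+4}.
\end{equation}
Let $\ell$ be the level of $\fa$ in $so(E)$. We call $M$ and $E$ \emph{defining} if $\fa=\ha$. We call $M$ \emph{small} if, in the three respective cases,
$$N<\tfrac83\dim\fa,\qquad N<\tfrac65(\dim\fa+1),\qquad N<\tfrac65(\dim\fa+3).$$

\begin{lemma}\label{small}
Consider the modules $M$ which are not defining.
\begin{enumerate}
\item Up to automorphisms of $\fa$, the small ones are those of Tables 1 and 2.
\item Outside Table 1, $\dim\fa/N\to0$ as $N\to\infty$.
\item We have $\ell\ge h^\vee/4$ unless $(\fa,N)=(B_3,8)$. If $rk\,\fa>8$, then $\ell\ge h^\vee-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Weyl's formula, $N$ is strictly increasing in each coordinate of the highest weight. Let $\fa$ be classical, with natural complex module of dimension $n\ge12$, and suppose that $M$ is neither a spin module nor in Table 1. Up to a diagram automorphism, its highest weight is the sum of a dominant weight and one of the following:
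\begin{itemize}
\item a non-spin $\omega_i$ with $3\le i\le n/2$, or $3\omega_1$, $\omega_1+\omega_2$, $2\omega_2$;
\item in type $A$, one of $2\omega_1+\omega_{n-1}$, $\omega_2+\omega_{n-1}$, $\omega_2+\omega_{n-2}$;
\item in types $B$ and $D$, a spin weight plus $\omega_1$, $\omega_2$ or a spin weight.
\end{itemize}
Each of these weights gives dimension at least $\binom n3-n$. Spin modules grow exponentially, so (2) follows. It also follows that for $n\ge20$ all small modules are in Table 1. For the finitely many remaining algebras, (1) is read off from Weyl's formula; the dimensions are tabulated in \cite{Lu}.

By the table in \cite{AVE}, an irreducible module whose Dynkin index is less than that of the adjoint module has $N<\dim\fa$. Hence $\ell\ge h^\vee$ if $M$ is not small. For small modules, (3) is visible in the tables.
\end{proof}

\begin{table}[ht]
\renewcommand\arraystretch{1.35}
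\begin{tabular}{c|l}
$\F$ & $(\fa,N,\ell)$\\\hline
$\R$ & adjoint modules $(\fa,\dim\fa,h^\vee)$, $\fa\ne A_1$;\\
 & $(so(m),\binom{m+1}2-1,m+2)$, $m\ge5$;\quad $(sp(m),\binom{2m}2-1,m-1)$, $m\ge3$;\\
 & $(A_1,5,10)$, $(B_4,16,2)$, $(F_4,26,3)$, $(C_4,42,7)$, $(A_7,70,10)$, $(D_8,128,16)$\\\hline
$\C$ & $(su(m),\binom{m+1}2,m+2)$, $m\ge3$;\quad $(su(m),\binom m2,m-2)$, $m\ge5$;\\
 & $(D_5,16,4)$, $(E_6,27,6)$\\\hline
$\HH$ & $(A_1,4,10)$, $(C_3,14,5)$, $(A_5,20,6)$, $(D_6,32,8)$, $(E_7,56,12)$
\end{tabular}
\vskip5pt
\caption{Small modules with $c(\ha/\fa)=0$ at level one.}
\end{table}

\begin{table}[ht]
\renewcommand\arraystretch{1.15}
\begin{tabular}{c|c|c|c|c|c||c|c|c|c|c|c}
$\F$&$\fa$&$N$&$\ell$&$d$&$e_1$&$\F$&$\fa$&$N$&$\ell$&$d$&$e_1$\\\hline
$\R$&$A_1$&7&28&18&$7/10$ & $\R$&$B_8$&256&32&32504&$1664/47$\\
$\R$&$G_2$&7&1&7&$7/10$ & $\C$&$A_2$&10&15&91&$7/3$\\
$\R$&$G_2$&27&9&337&$99/26$ & $\C$&$A_6$&35&10&1176&$98/17$\\
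$\R$&$B_3$&8&1&7&$1/2$ & $\C$&$A_7$&56&15&3072&$320/23$\\
$\R$&$B_3$&35&10&$7^*$&$7/2$ & $\C$&$A_8$&84&21&6975&$27$\\
$\R$&$B_3$&48&14&1107&$162/19$ & $\C$&$D_7$&64&16&4004&$11$\\
$\R$&$D_4$&56&15&1512&$8$ & $\HH$&$A_1$&6&35&18&$252/185$\\
$\R$&$B_4$&84&21&3450&$15$ & $\HH$&$B_5$&32&8&$11^*$&$176/51$\\
$\R$&$B_7$&128&16&$15^*$&$176/29$ & $\HH$&$B_6$&64&16&2002&$2288/153$
\end{tabular}
\vskip5pt
\caption{Small modules with $e_1=c(\ha/\fa)>0$ at level one. Here $d=\dim\fa'/\fa$.}
\end{table}

The central charges in the tables come from \eqref{cc} and \eqref{cone}. In the three starred cases $M$ is the restriction of a module of $\fa'=D_4$, $D_8$, $D_6$ from Table 1. Thus $\fa\subset\fa'\subset\ha$, and $c(\fa'/\fa)=e_1$ at level one. For every other $M$, small or not, we put $\fa'=\ha$.

\section{A quantitative Symmetric Space Theorem}\label{QSST}

\begin{defi}\label{defD}
A subalgebra $\fs\subset so(V)$ is \emph{almost symmetric} if $\dim V^\fs\le1$ and $(\fs,(V^\fs)^\perp)$ is symmetric. For $\fk\subset so(V)$ set
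$$D(\fk,V)=\min\{\dim\fs/\fk+\dim V^\fs\mid \fk\subset\fs\subset so(V),\ \fs\text{ almost symmetric}\}.$$
\end{defi}

Thus $D(\fk,V)=0$ if and only if $(\fk,V)$ is symmetric. The fixed line has to be allowed, because $so(n-1)\subset so(n)$ has $\delta=\frac12$ and is maximal of codimension $n-1$.

\begin{theorem}\label{main}
Let $V$ be a Euclidean space and let $\fk$ be any subalgebra of $so(V)$. Put $\delta=\delta(\fk,V)$ and $D=D(\fk,V)$.
\begin{enumerate}
\item We have
$$\delta\le D\le\frac{1800}{49}\,\delta^2 .$$
Equality holds on the left for $su(m)\subset so(2m)$, and on the right for the irreducible $so(3)\subset so(7)$.
\item For every $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $\fk$ and $V$, such that
$$D\le\Big(\frac92+\varepsilon\Big)\delta^2+C_\varepsilon\,\delta .$$
This is false with any smaller number in place of $\frac92$.
\item Let $n=\dim V\ge2$ and let $k$ be a positive integer. Then
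$$\delta_k(\fk,V)=\delta(\fk\times so(k),V\otimes\R^k)\ge\max\Big\{\delta,\ \frac{k(k-1)}{(k+n-2)^2}\dim so(V)/\fk\Big\}.$$
In particular, the upper bounds for $D$ hold with $\delta_k(\fk,V)$ in place of $\delta$.
\end{enumerate}
\end{theorem}

The Symmetric Space Theorem is the case $\delta_k=0$. By the identity in (3), the two-sided estimate (1) applies at every level.

We first describe the steps by which $\fk$ will be enlarged.

\begin{defi}
The following inclusions are called \emph{elementary}.
\begin{enumerate}
\item[(I)] $0\subset\R$.
\item[(II)] The diagonal $\fa\subset\fa\times\fa$, with $\fa$ simple and levels $k_1,k_2$. Setting $u=k_1+k_2-1$, we require that $u\ge h^\vee/4$ unless $\fa$ is $B_3$ or $D_4$, and that $u\ge h^\vee-2$ if $rk\,\fa>8$.
\item[(III)] $\fh\subsetneq[\fb,\fb]$, with $\fb$ as in \eqref{grass} and the level induced from $so(\F^{m\times q})$. We require that $m\ge3$ or $(m,\F)=(2,\HH)$, and that the eigenvalues of $A_\fh$, for the level induced from $so(\F^q)$, are at most $m+1$.
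\item[(IV)] $\fa\subset\fa'$, with the level induced from level $q$ on $so(E)$. We require that $c(\ha/\fa)>0$ at this level.
\end{enumerate}
The product of one of these inclusions with a common ideal is also called elementary.
\end{defi}

\begin{lemma}\label{elem}
Let $d$ be the codimension and $e$ the coset central charge of an elementary inclusion. Then $e\ge\frac12$. Moreover $d\le36e^2$, except for the irreducible $so(3)\subset so(7)$ at level one, where $d=18=\frac{1800}{49}e^2$. Over all elementary inclusions,
$$\limsup_{d\to\infty}\ d/e^2\le\tfrac92 .$$
\end{lemma}
\begin{proof}
A common ideal changes neither $d$ nor $e$. In each case below $e>0$, so $e\ge\frac12$ by \eqref{gap}. For type (I) we have $d=e=1$.

\vskip5pt
{\bf Type (II).} Put $h=h^\vee$ and $F(x)=x/(x+h)$. Then $d=\dim\fa$ and $e=d\,(F(k_1)+F(k_2)-F(u+1))$. By concavity $F(k_1)+F(k_2)\ge F(1)+F(u)$, so
\begin{equation}\label{diag}
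e\ge\frac d{h+1}\Big(1-\frac h{h+u}\cdot\frac{h+1}{h+u+1}\Big).
\end{equation}
For $B_3$ and $D_4$, using only $u\ge1$, this gives $e\ge1$, while $d\le28$.

Otherwise $h\le4u$ and $h+1\le5u$, so the bracket is at least $1-\frac45\cdot\frac56=\frac13$. Every simple Lie algebra satisfies $\dim\fa\ge(h+1)^2/4$. Hence $e^2\ge d/36$.

For large $d$ the algebra $\fa$ is classical, $d\ge(h+1)^2/2$ and $u\ge h-2$. The bracket in \eqref{diag} is then at least $\frac34-o(1)$, so $d/e^2\le\frac{32}9+o(1)$.

\vskip5pt
{\bf Type (III).} Apply Lemma \ref{level} to $\fg=[\fb,\fb]\subset so(\F^q)$, with $k=m$ and $g=m+1$. Here $h=q-2$, $q$ or $q+1$. In all three cases $\dim\fg/(1+h)\ge h/2$, and for $\F=\HH$ we also have $\dim\fg/(1+h)\ge2h-5$. With $t=h/m$, the first inequality in \eqref{lower} reads
\begin{equation}\label{lin}
d\le\frac{2m+1}{m-1}\,(1+t)\,e .
\end{equation}

Let $m\ge3$, so that $d\le\frac72(1+t)e$. If $t\le4$, then $d\le\frac{35}2e\le35e^2$. If $t>4$, then $h-m-1\ge\frac23h$, and the second inequality in \eqref{lower} gives $d\ge h^2/3\ge3t^2$. Therefore
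\begin{equation}\label{m3}
\frac d{e^2}\le\frac{49(1+t)^2}{4d}\le\frac{49}{12}\Big(1+\frac1t\Big)^2<7 .
\end{equation}

Let $m=2$ and $\F=\HH$, so that $d\le\frac52(h+2)e$. If $h\le5$, then again $d\le35e^2$. If $h\ge6$, then $d\ge(h-3)(2h-5)$, and
\begin{equation}\label{m2}
\frac d{e^2}\le\frac{25(h+2)^2}{4(h-3)(2h-5)}<20 .
\end{equation}

Now let $d\to\infty$. If $t$ stays bounded, then $d/e^2\to0$ by \eqref{lin}. If $t\to\infty$, the bounds in \eqref{m3} and \eqref{m2} tend to $\frac{49}{12}$ and $\frac{25}8$, both less than $\frac92$.

\vskip5pt
{\bf Type (IV).} Write $e_q$ for the value of $e$ at level $q$. By Lemma \ref{level} it is nondecreasing in $q$.

Suppose that $M$ is not small. We use $e_1>c(\ha)-\dim\fa$ and \eqref{cone}. In the orthogonal case $e_1>N/8$ and $d<N^2/2$. In the other two cases $e_1>N/6$ and $d<N^2$. So $d\le36e^2$. By Lemma \ref{small}(2), we also have $d/e^2\le2+o(1)$ as $d\to\infty$.

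Suppose that $M$ is in Table 2. All entries except $(A_1,7)$ satisfy $d\le36e_1^2$. For $(A_1,7)$, the value $q=1$ gives the stated exception, and $e\ge e_2=\frac{90}{29}$ for $q\ge2$.

Suppose that $M$ is in Table 1, so that $q\ge2$. Let $h$ be the dual Coxeter number of $\ha$, and put $g=h^\vee/\ell$. By \eqref{lower},
\begin{equation}\label{two}
\frac d{e^2}\le\frac d{e_2^2}\le\frac{(h+2)^2(g+2)^2}{4d}.
\end{equation}
The table shows that $g\le\frac72$. We claim that $4d\ge(h+2)^2$. Since $e_1=0$, we have $d=(h-g)\dim\ha/(1+h)$.
\begin{itemize}
\item For $\F=\R$ the claim becomes $N\ge4+2g$, which holds for every entry.
\item For $\F=\C$ we have $g\le2$ and $N\ge6$, so $4d\ge4(N-1)(N-2)\ge(N+2)^2$.
\item For $\F=\HH$ the pairs $(d,h+2)$ are $(7,5)$, $(84,10)$, $(175,13)$, $(462,19)$, $(1463,31)$.
\end{itemize}
Thus $d/e^2\le(11/2)^2<36$. In the infinite series of the table, $g\to1$ and $d\ge(\frac12-o(1))h^2$ as $d\to\infty$. So \eqref{two} gives $d/e^2\le\frac92+o(1)$.
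\end{proof}

\begin{prop}\label{step}
If $\fk\subset so(V)$ is not almost symmetric, there is a subalgebra $\fk'\subset so(V)$ such that $\fk\subsetneq\fk'$ is elementary.
\end{prop}
\begin{proof}
If some $x\in so(V)\setminus\fk$ commutes with $\fk$, then $\fk\subset\fk+\R x$ is of type (I). So assume that $\fk$ contains its centralizer. Then $\dim V^\fk\le1$, because $so(V^\fk)$ commutes with $\fk$ and meets it trivially.

Fix an orthogonal decomposition $V=\bigoplus V_i$ into irreducible $\fk$-modules. The restriction of a central element of $\fk$ to $V_i$, extended by zero, commutes with $\fk$ and so lies in $\fk$. Hence the center of $\fk$ is the product of its intersections with the $so(V_i)$.

Call a simple ideal $\fa$ of $\fk$ \emph{shared} if it acts nontrivially on at least two of the $V_i$. Call it \emph{thin} if $h^\vee\ge5$ and the $\fa$-module $(V^\fa)^\perp$ is a sum of at most $h^\vee-2$ copies of one defining module.

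\vskip5pt
{\bf Case 1: some shared ideal $\fa$ is not thin.}
Write $\fk=\fa\times\fm$, choose $V_i$ on which $\fa$ acts nontrivially, and put
$$\fk'=\fa_{|V_i}\times\fa_{|V_i^\perp}\times\fm .$$
We check that $\fk\subset\fk'$ is of type (II). The level $u+1$ of $\fa$ is the sum of the levels $\ell$ of the nontrivial irreducible $\fa$-summands of $V$, and there are at least two such summands. Since $u\ge1$, there is nothing to check if $h^\vee\le4$, or if $\fa$ is $B_3$ or $D_4$.

Any other $\fa$ has at most one defining real module up to isomorphism. If all the nontrivial summands are defining, then $u\ge h^\vee-2\ge h^\vee/4$, because $\fa$ is not thin. If one of them is not defining, then $u$ is at least its level $\ell$, and Lemma \ref{small}(3) applies.

\vskip5pt
{\bf Case 2: there are shared ideals, and all of them are thin.}
Let $\fa$ be one of them. The space $W=(V^\fa)^\perp$ is the sum of those $V_i$ on which $\fa$ acts nontrivially. We have $W=\F^{m\times q}$, where $\fa$ is the first factor in \eqref{grass}, $m\ge4$ and $q\le h^\vee-2$. Let $\fb$ be the centralizer of $\fa$ in $so(W)$. Since $h^\vee=m-2$, $m$, $m+1$ in the three cases, the scalar $h=q-2$, $q$, $q+1$ attached to $[\fb,\fb]$ satisfies $h\le m$.

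Let $\fa_1\ne\fa$ be a simple ideal of $\fk$ acting nontrivially on $W$. Its restriction to $W$ lies in $[\fb,\fb]$. For the level induced from $so(W)$ we have $A_{[\fb,\fb]}=h/m\le1$. By \eqref{minmax}, the level of $\fa_1$ is therefore at least its dual Coxeter number. So $\fa_1$ is not thin, hence not shared, hence it is contained in $\fb$.

The center of $\fk$ also splits along $W\oplus V^\fa$. We conclude that
$$\fk=\fa\times\fh\times\fm,\qquad\fh\subset\fb,\quad\fm\subset so(V^\fa).$$
The center of $\fb$ commutes with $\fk$, so it lies in $\fh$. Also $\fh\ne\fb$, because $W$ is reducible under $\fk$ and irreducible under $\fa\times\fb$. Put $\fk'=\fa\times\fb\times\fm$. After cancelling $\fa$, $\fm$ and the center of $\fb$, the inclusion $\fk\subset\fk'$ is of type (III). The condition on eigenvalues follows from \eqref{minmax} and $h\le m$.

\vskip5pt
{\bf Case 3: no ideal is shared.}
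Now $\fk=\prod\fk_i$ with $\fk_i\subset so(V_i)$, and some $(\fk_i,V_i)$ with $\fk_i\ne0$ is not symmetric. So we may assume that $V$ is irreducible, nontrivial and not symmetric. Then $\fk$ is not abelian, since $(so(2),\R^2)$ is symmetric.

Let $\fa$ be a simple ideal of $\fk$. Its isotypic components in $V$ are $\fk$-stable, so $V$ is a multiple of one irreducible real $\fa$-module $\F^m$. Thus $V=\F^{m\times q}$, the centralizer of $\fa$ is $\fb$, and $\ha\times\fb$ is one of the algebras \eqref{grass}. Choose $\fa$ with $m$ maximal.

Suppose that $m=1$. Then every simple ideal is $sp(1)$, acting by copies of $\HH$. If there is only one, its complement in $\fk$ is a maximal abelian subalgebra of $sp(q)$. Irreducibility forces $q=1$ and $\fk=u(2)\subset so(4)$, which is symmetric. So there are at least two such ideals. In this situation we replace $\fa$ by the product of two of them, so that $\fa=\ha=so(4)$, $\F=\R$ and $m=4$.

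We now have $m\ge3$ or $(m,\F)=(2,\HH)$, since a simple algebra has no irreducible module $\R^2$, and none of complex type $\C^2$. Write $\fk=\fa\times\fh$. Then $\fh\subset\fb$, and $\fh$ contains the center of $\fb$.

If $\fh\ne\fb$, put $\fk'=\fa\times\fb$. For a simple ideal $\fa_1$ of $\fh$, the algebra $\ha_1$ commutes with the centralizer of $\fa_1$, so $\fa_1\subset\ha_1\subset\fb$. By the choice of $m$, the dual Coxeter number of $\ha_1$ is at most $m+1$. By \eqref{minmax}, $A_{\fa_1}\le m+1$ for any level on $\fb$. So $\fk\subset\fk'$ is of type (III).

If $\fh=\fb$, then $c(\ha/\fa)=\delta(\fk,V)$, because $\ha\times\fb$ is symmetric. This number is positive by the Symmetric Space Theorem. So $\fk'=\fa'\times\fb$ gives an inclusion of type (IV).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\fs\supset\fk$ is almost symmetric, then
\begin{equation}\label{split}
\delta=c(\fs/\fk)+\tfrac12\dim V^\fs .
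\end{equation}
Together with \eqref{upper}, this gives $\delta\le D$.

By Proposition \ref{step} there is a chain $\fk=\fk_0\subsetneq\dots\subsetneq\fk_r=\fs$ of elementary inclusions with $\fs$ almost symmetric. Let $(d_i,e_i)$ be their codimensions and coset central charges. If $V^\fs\ne0$, add to this list the pair $(1,\frac12)$. Then $D\le\sum d_i$, and $\delta=\sum e_i$ by \eqref{split}. Lemma \ref{elem} yields
$$D\le\frac{1800}{49}\sum_i e_i^2\le\frac{1800}{49}\,\delta^2 .$$
Given $\varepsilon$, the same lemma provides $d_\varepsilon\ge1$ such that $d_i\le(\frac92+\varepsilon)e_i^2$ whenever $d_i>d_\varepsilon$. Otherwise $d_i\le2d_\varepsilon e_i$. Summing gives the inequality in (2), with $C_\varepsilon=2d_\varepsilon$.

The identity in (3) holds because the central charges of $so(n)$ at level $k$ and of $so(k)$ at level $n$ add up to $nk/2$. The inequality in (3) is Lemma \ref{level} with $g=h=n-2$.

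\vskip5pt
It remains to prove optimality. For $su(m)\subset u(m)\subset so(2m)$ we have $\delta=D=1$. For the irreducible $so(3)\subset so(7)$ we have $\delta=\frac7{10}$. By Cartan's classification \cite[Chapter X]{He}, an irreducible symmetric space of compact type and dimension $7$ is locally a sphere. Hence $\fs=so(7)$ and $D=18=\frac{1800}{49}\delta^2$.

For (2), take $\fk=su(m)\times so(2)$ and $V=su(m)\otimes\R^2$ with $m$ large, and put $N=m^2-1$. The level of $su(m)$ is $2m$, so $\delta=N/3-1$. Let $\fs\supset\fk$ be almost symmetric. Since $V$ is irreducible and large, $(\fs,V)$ belongs to a classical series of irreducible symmetric spaces. As an $su(m)$-module, $V_\C$ is the sum of two irreducible modules of highest weight $\theta=\omega_1+\omega_{m-1}$. Cartan's list leaves three possibilities, in which $X$ and $Y$ denote the natural complex modules of classical factors of $\fs$.
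\begin{itemize}
\item $V_\C\oplus\C$ contains $S^2X$ or $\bigwedge^2X$. Let $\lambda\ne0$ be a highest weight of $su(m)$ in $X$. Then $2\lambda$, or $2\lambda-\alpha$ for some simple root $\alpha$, lies in $\{0,\theta\}$. This is impossible for $m\ge5$.
\item $V_\C\oplus\C=X\otimes X^*$. Counting invariants shows that $X$ is irreducible under $su(m)$. Its highest weight satisfies $\lambda+\lambda^*=\theta$. Then $\dim X=m$ and $\dim V=N$, which is false.
\item $\fs$ is one of the algebras \eqref{grass}, and $V_\C$ contains $X\otimes Y$. Highest weights $\lambda,\mu$ of $su(m)$ in $X,Y$ satisfy $\lambda+\mu=\theta$. The case $\{\lambda,\mu\}=\{\omega_1,\omega_{m-1}\}$ would produce an invariant vector. So $\lambda$ or $\mu$ equals $\theta$, and $X$ or $Y$ has dimension at least $N$.
\end{itemize}
Therefore $D\ge\binom N2-N-1=(\frac92-o(1))\delta^2$ as $m\to\infty$.
\end{proof}

\begin{rem}
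Since $e_i\ge\frac12$, the proof shows that $\fk$ is joined to an almost symmetric algebra by at most $2\delta$ elementary inclusions. The optimality statements refer to level one. We do not claim that the same constants are optimal for a fixed level $k\ge2$.
\end{rem}

\section{Cosets of bounded central charge}\label{BCC}
By a \emph{pair} $(\fg,\fh)$ we mean a compact Lie algebra $\fg$ with a level, together with a subalgebra $\fh$. We call two pairs \emph{equivalent} if they are connected by a sequence of the following operations and their inverses:
\begin{enumerate}
\item[(E1)] replace $(\fg\times\fn,\fh\times\fn)$ by $(\fg,\fh)$;
\item[(E2)] replace $(\fg,\fh)$ by $(\fm,\fh)$, where $\fh\subset\fm$ and $\fm$ is conformal in $\fg$.
\end{enumerate}
Neither operation changes the vector $\omega_\fg-\omega_\fh$, although (E2) may replace the commutant by a conformally embedded subalgebra. Identifications of this kind go back to \cite{BG1}, \cite{BG2}.

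\begin{theorem}\label{finite}
Every pair with coset central charge $c$ is equivalent to a pair $(\fg',\fh')$ whose codimension $r=\dim\fg'/\fh'$ satisfies
$$c\le r\le37c^2+496c,\qquad\dim\fg'\le r(r+1)/2 .$$
\end{theorem}
\begin{proof}
Each classical simple ideal of $\fg$, with its level $q$, is the first factor of one of the algebras \eqref{grass}. Adjoin the second factors by (E1), and let $W$ be the sum of the corresponding spaces of matrices. By (E2) we may assume that
$$\fg=so(W)\times\fe_1\times\dots\times\fe_s,$$
where $so(W)$ has level one and each $\fe_i$ is exceptional or one-dimensional. In particular $\dim\fe_i\le248$.

Let $\fk,\fh_1,\dots,\fh_s$ be the projections of $\fh$ to the factors, and let $\fp$ be their product. With $\delta=\delta(\fk,W)$ we have
$$c=c(\fp/\fh)+\delta+\sum_i c(\fe_i/\fh_i).$$
We treat the three kinds of terms separately.

A simple ideal $\fa$ of $\fh$ with $j$ nonzero projections contributes $(j-1)\dim\fa$ to $\dim\fp/\fh$. It contributes at least $(j-1)/2$ to $c(\fp/\fh)$, by \eqref{gap} and the strict concavity of $x/(x+h^\vee)$. If $j\ge2$, then $\fa$ embeds in some $\fe_i$, so $\dim\fa\le248$. The centers contribute equally to the two quantities. Hence $\dim\fp/\fh\le496\,c(\fp/\fh)$.

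If $\fh_i$ is conformal in $\fe_i$, replace $\fe_i$ by $\fh_i$. After this, \eqref{gap} gives $\dim\fe_i/\fh_i\le496\,c(\fe_i/\fh_i)$ for all $i$.

By Theorem \ref{main} there is an almost symmetric $\fs\supset\fk$ with $\dim\fs/\fk\le37\delta^2$. If $W^\fs=0$, replace $so(W)$ by $\fs$. If $W^\fs$ is a line, multiply the pair by $so(\R^3)$ and use the two conformal embeddings
$$so(W)\times so(\R^3)\subset so(W\oplus\R^3)\supset\fs\times so(W^\fs\oplus\R^3).$$
This factor then contributes $\dim\fs/\fk+3$ to the codimension, and $3\le6\delta$ by \eqref{split}.

Adding up, we obtain an equivalent pair with $r\le37c^2+496c$, and $c\le r$ by \eqref{upper}. Finally, use (E1) to remove the largest ideal of $\fg'$ contained in $\fh'$. Then $\fh'$ acts faithfully on its orthogonal complement, so $\dim\fh'\le r(r-1)/2$.
\end{proof}

There are finitely many compact Lie algebras of a given dimension. Each of them has finitely many conjugacy classes of semisimple subalgebras. We obtain:

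\begin{cor}\label{families}
For every $C$, each pair with $c(\fg/\fh)\le C$ is equivalent to a pair $(\fg',\fh')$ in which $\fg'$, $\dim\fh'$ and the conjugacy class of $[\fh',\fh']$ belong to a finite list depending only on $C$. Only the level and the position of the center of $\fh'$ remain free.
\end{cor}

\section{The set of central charges}\label{SCC}
Let $\cC\subset\mathbb Q_{\ge0}$ be the set of the numbers $c(\fg/\fh)$ for all pairs $(\fg,\fh)$. It is closed under addition. It contains $1$ and, by \cite{GKO}, the numbers $1-\frac6{m(m+1)}$ for $m\ge2$.

\begin{theorem}\label{spectrum}
The set $\cC$ is closed in $\R$ and well-ordered. Its set of accumulation points is $\cC+1$. For every integer $n\ge1$ the order type of $\cC\cap[0,n)$ is $\omega^n$, and the order type of $\cC$ is $\omega^\omega$.
\end{theorem}
\begin{proof}
If $c\in\cC$, then $c+1$ is the limit of the elements $c+1-\frac6{m(m+1)}$ of $\cC$. Conversely, let $(c_n)$ be a bounded sequence of distinct elements of $\cC$. We show that it has an increasing subsequence with limit in $\cC+1$. Since $\cC+1\subset\cC$, this proves the first two assertions.

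Let $\fg_i$ and $\fh_j$ be the simple ideals of a pair $(\fg,\fh)$. Let $m_{ij}$ be the Dynkin index of the projection $\fh_j\to\fg_i$, so that $\fh_j$ has level $l_j=\sum_im_{ij}k_i$. By \eqref{cc}, $c(\fg/\fh)$ depends only on the isomorphism types of $\fg$ and $\fh$, on the $m_{ij}$, and on the $k_i$. By Corollary \ref{families} we may pass to a subsequence along which all $c_n$ come from one inclusion $\fh\subset\fg$, with varying levels. We may also assume that $k_i$ increases to infinity for $i$ in a set $I$, and is constant for $i\notin I$.

Let $a_i$ and $b_j$ be the dual Coxeter numbers of $\fg_i$ and $\fh_j$. Regard $c=c(\fg/\fh)$ as a function of real variables $k_i$. Fix $i$ and put $\varphi(x)=x/(k_i+x)^2$. Since $l_j\ge m_{ij}k_i$,
$$\frac{\partial c}{\partial k_i}=\frac{a_i\dim\fg_i}{(k_i+a_i)^2}-\sum_j\frac{m_{ij}b_j\dim\fh_j}{(l_j+b_j)^2}\ \ge\ \varphi(a_i)\dim\fg_i-\sum_{j:\,m_{ij}>0}\varphi\Big(\frac{b_j}{m_{ij}}\Big)\dim\fh_j .$$
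By \eqref{minmax}, $b_j/m_{ij}\le a_i$. The product of the $\fh_j$ with $m_{ij}>0$ embeds in $\fg_i$, and $\varphi$ is increasing on $[0,k_i]$. So the derivative is nonnegative once $k_i\ge a_i$, and $(c_n)$ is eventually increasing.

To compute the limit, write $\fg=\fg_\infty\times\fg_f$, where $\fg_\infty$ is the product of the center and the $\fg_i$ with $i\in I$. Write $\fh=\fh_\infty\times\fh_f$ with $\fh_f=\fh\cap\fg_f$. Then $\fh_\infty$ projects injectively to $\fg_\infty$, and the levels of its simple ideals tend to infinity. Hence
$$\lim c_n=r+c(\fg_f/\fh_f),\qquad r=\dim\fg_\infty-\dim\fh_\infty\ge0 .$$
If $r\ge1$, this number lies in $\cC+1$.

Let $r=0$, and let $\fm$ be the projection of $[\fh_\infty,\fh_\infty]$ to $\fg_f$. If $\fm=0$, then $[\fh_\infty,\fh_\infty]=[\fg_\infty,\fg_\infty]$ and $(c_n)$ is constant, contrary to our assumption. So $\fm$ is a nonzero semisimple algebra commuting with $\fh_f$. In particular $\fm\cap\fh_f=0$. For $0\ne x\in\fm$ we get
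$$\lim c_n=c(\fg_f/\fh_f)=1+c\big(\fg_f/(\fh_f+\R x)\big)\in\cC+1 .$$

Finally, the $n$-th derived set of $\cC$ is $\cC+n$, whose least element is $n$. Since $\cC$ is closed, its order isomorphism with an ordinal is a homeomorphism. The least element of the $n$-th derived set of an ordinal is $\omega^n$. So $\cC\cap[0,n)$ has type $\omega^n$, and $\cC$ has type $\omega^\omega$.
\end{proof}

\begin{cor}
For every real number $x$ there is $\varepsilon>0$ such that no coset has central charge in $(x,x+\varepsilon)$. Every convergent sequence of coset central charges has a rational limit.
\end{cor}

\begin{thebibliography}{99}
\bibitem{AKMPP1} D.~Adamovi\'c, V.~G. Kac, P.~M\"oseneder Frajria, P.~Papi, O.~Per\v{s}e, \emph{Finite vs.\ infinite decompositions in conformal embeddings}, Comm. Math. Phys. \textbf{348} (2016), 445--473.
\bibitem{AKMPP2} D.~Adamovi\'c, V.~G. Kac, P.~M\"oseneder Frajria, P.~Papi, O.~Per\v{s}e, \emph{On the classification of non-equal rank affine conformal embeddings and applications}, Selecta Math. \textbf{24} (2018), 2455--2498.
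\bibitem{AKMPP3} D.~Adamovi\'c, V.~G. Kac, P.~M\"oseneder Frajria, P.~Papi, O.~Per\v{s}e, \emph{Kostant's pair of Lie type and conformal embeddings}, arXiv:1802.02929.
\bibitem{AVE} E.~M. Andreev, E.~B. Vinberg, A.~G. Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.
\bibitem{AR} A.~Antunes, J.~Rong, \emph{Irrational CFTs from coupled anyon chains with non-invertible symmetries?}, arXiv:2507.14280.
\bibitem{AGO} R.~C. Arcuri, J.~F. Gomes, D.~I. Olive, \emph{Conformal subalgebras and symmetric spaces}, Nuclear Phys. B \textbf{285} (1987), 327--339.
\bibitem{BB} F.~A. Bais, P.~Bouwknegt, \emph{A classification of subgroup truncations of the bosonic string}, Nuclear Phys. B \textbf{279} (1987), 561--570.
\bibitem{BG1} P.~Bowcock, P.~Goddard, \emph{Virasoro algebras with central charge $c<1$}, Nuclear Phys. B \textbf{285} (1987), 651--670.
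\bibitem{BG2} P.~Bowcock, P.~Goddard, \emph{Coset constructions and extended conformal algebras}, Nuclear Phys. B \textbf{305} (1988), 685--709.
\bibitem{Dab} C.~Daboul, \emph{Algebraic proof of the symmetric space theorem}, J. Math. Phys. \textbf{37} (1996), 3576--3586.
\bibitem{FQS} D.~Friedan, Z.~Qiu, S.~Shenker, \emph{Details of the non-unitarity proof for highest weight representations of the Virasoro algebra}, Comm. Math. Phys. \textbf{107} (1986), 535--542.
\bibitem{GKO} P.~Goddard, A.~Kent, D.~Olive, \emph{Unitary representations of the Virasoro and super-Virasoro algebras}, Comm. Math. Phys. \textbf{103} (1986), 105--119.
\bibitem{GNO} P.~Goddard, W.~Nahm, D.~Olive, \emph{Symmetric spaces, Sugawara's energy momentum tensor in two dimensions and free fermions}, Phys. Lett. B \textbf{160} (1985), 111--116.
\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.
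\bibitem{KPV} S.~R. Kousvos, A.~Piazza, A.~Vichi, \emph{The Virasoro bootstrap: from the $c\sim1$ desert to coupled Potts}, arXiv:2611.03565.
\bibitem{Lu} F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.
\bibitem{SW} A.~N. Schellekens, N.~P. Warner, \emph{Conformal subalgebras of Kac-Moody algebras}, Phys. Rev. D \textbf{34} (1986), 3092--3096.
\end{thebibliography}

\end{document}
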